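# A short proof of the anomalous Ward identities for time-ordered products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fröb has shown that each local and covariant derivation of the free-field algebra on a globally hyperbolic spacetime leads to anomalous Ward identities for time-ordered products, and has determined their classical part. We give a short proof of both results, based on the logarithmic derivative of the S-matrix. Causal factorisation makes the anomaly local, and a single zero-curvature equation yields both its order in $\hbar$ and the classical part. The latter is obtained in closed form to all orders: for an inner derivation, it is the incoming minus the outgoing value of the charge. The Ward identity of the free BRST differential and the $L_\infty$ relations of the quantum brackets follow directly.

## 1. Introduction

A symmetry of a classical field theory need not survive renormalisation, but its violation is always local. In perturbative algebraic quantum field theory, this fact is expressed by anomalous Ward identities. They were established by Brennecke and Dütsch for the Master Ward Identity [1, Thm. 7] and by Hollands for Yang–Mills theory on curved spacetimes [2, Prop. 3], and Fredenhagen and Rejzner built them into the BV formalism [3]. Fröb [4] recognised that they hold for any local derivation of the free-field algebra, computed their classical part, and showed that the BRST anomalies form an $L_\infty$ algebra. This structure has since been related to the Wess–Zumino condition [5] and extended to regions with boundary [6].

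However, the proof of the general result is rather long. In [4], the order in $\hbar$ is found through connected time-ordered products, which requires the Baker–Campbell–Hausdorff formula and a discussion of the kernel of these products. Locality is shown by slicing spacetime with Cauchy surfaces. The classical part takes several pages of calculation with the recursion, factorisation and GLZ relations of classical retarded products.

In this article, we replace these arguments by one elementary lemma and one equation, which says that the derivation commutes with variations of the interaction. We obtain:

- The anomalous Ward identities for every local and covariant graded derivation, Theorem 1. This is the main result of [4], Theorem 3 there.
- A closed formula for their classical part, Theorem 2, which contains Theorems 4 and 5 of [4].

As applications, we also give short proofs of:

- The Ward identity of the free BRST differential, Theorem 3 ([4, Thm. 6]).
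- The $L_\infty$ relations, Theorem 4 ([4, Thm. 11]).

Several ideas are borrowed. Removing the lowest non-vanishing order of a remainder is the method of [1, 2, 4], and the additivity argument that makes this order local comes from the main theorem of renormalisation [7, 8, 9], although we do not use that theorem. Retarded products are used for the anomaly in [1], and our zero-curvature equation is modelled on their GLZ relation [10]. The description of an $L_\infty$ algebra by an odd vector field of square zero is standard [11]. To our knowledge, the reduction of the classical part to linear interactions and the resulting formula (8) are new.

## 2. Perturbative algebraic quantum field theory

We work in the off-shell setting of [4, Sect. 2] and recall only what the proofs use. Let $(M,g)$ be globally hyperbolic, and let $\phi=\{\phi_K\}$ be bosonic and fermionic fields with free action $\frac12\langle\phi,P\phi\rangle$, where $\langle\psi,j\rangle=\int\psi_Kj_K\,\mathrm dx$. The operator $P$ has unique retarded and advanced Green's operators, and $\Delta=G^{\rm ret}-G^{\rm adv}$. Non-dynamical fields, such as antifields, are admitted as components on which the Green's operators vanish.

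To avoid signs, we adjoin auxiliary Grassmann parameters. Configurations, sources and the arguments $F,G$ of generating functionals are then even, and $\langle G^{\rm ret}j,k\rangle=\langle G^{\rm adv}k,j\rangle$. Graded symmetric multilinear maps are recovered from their values on $F^{\otimes n}$ by polarisation. An odd derivation $D$ is treated by passing to $\theta D$ with an odd parameter $\theta$, which is removed on the left at the end. Generating functionals are formal power series in $F$, and each order may contain finitely many negative powers of $\hbar$. Linear maps are linear in $\hbar$.

Normal ordering with respect to a Hadamard two-point function identifies the free-field algebra $\overline{\mathfrak A}_0$ with formal power series in $\hbar$ of polynomial functionals $A(\phi)=\sum_k a_k(\phi^{\otimes k})$. The kernels $a_k$ are compactly supported, graded symmetric distributions obeying the wave front set condition of [12]. We write $A'$ for the left functional derivative and $\partial_\psi A=\langle\psi,A'\rangle$. The product satisfies
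$$
A\star B=AB+\mathcal O(\hbar),\qquad [A,B]_\star=\mathrm i\hbar\{A,B\}+\mathcal O(\hbar^2),\qquad \{A,B\}=\langle\Delta B',A'\rangle .
$$
The support of $A$ is the smallest closed set $K$ with $\operatorname{supp}a_k\subset K^k$ for all $k\ge1$, so constants have empty support. We say that $A$ has *smooth coefficients* if $A'(\phi)$ is smooth for every smooth $\phi$. The space $\mathcal F$ of local functionals consists of the integrals of differential polynomials with test functions as coefficients. We call $F$ *later* than $G$, written $F\succ G$, if $J^+(\operatorname{supp}F)\cap J^-(\operatorname{supp}G)=\emptyset$.

Time-ordered products are graded symmetric multilinear maps $\mathcal T_n\colon\mathcal F^{\otimes n}\to\overline{\mathfrak A}_0$, with $\mathcal T_0=1$. The S-matrix and the retarded products are
$$
\mathcal S(F)=\mathcal T\big[\mathrm e_\otimes^{\mathrm iF/\hbar}\big],\qquad 
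\mathcal R_F(G)=\frac\hbar{\mathrm i}\,\mathcal S(F)^{-1}\star\delta_G\mathcal S(F)=\mathcal S(F)^{-1}\star\mathcal T\big[G\otimes\mathrm e_\otimes^{\mathrm iF/\hbar}\big],
$$
where $\delta_G$ is the derivative with respect to $F$ in the direction $G$. We use the following standard properties [2, 8, 12, 13, 14].

- **(T1) One factor.** $\mathcal T_1=\mathrm{id}+\mathcal O(\hbar)$ is Hadamard normal ordering. It is a bijection of $\mathcal F$ which preserves supports and fixes constants.
- **(T2) Covariance.** For a causality-preserving isometric embedding $\psi\colon M\to\tilde M$ with induced homomorphism $\alpha_\psi$, we have $\alpha_\psi\mathcal S(F)=\tilde{\mathcal S}(\psi_*F)$. The $\mathcal T_n$ also preserve quantum numbers.
- **(T3) Causal factorisation.** $\mathcal S(F+G)=\mathcal S(F)\star\mathcal S(G)$ if $F\succ G$.
- **(T4) Support and smoothness.** $\mathcal T_n(F_1\otimes\dots\otimes F_n)$ is supported in $\bigcup_i\operatorname{supp}F_i$ and has smooth coefficients. This follows from field independence and the microlocal spectrum condition, which allows no covector with exactly one non-zero entry.
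- **(T5) Classical limit** [8, 10, 15]. $\mathcal R_F(G)$ contains no negative powers of $\hbar$. At $\hbar=0$ it equals $G\circ r_F$, where the Møller map $r_F$ is the formal inverse of $\varphi\mapsto\varphi+G^{\rm ret}F'(\varphi)$ (see also [16, Sect. 3.2]).

*Remark.* The first half of (T5) fixes the powers of $\hbar$ in the counterterms, and it is easy to see why the usual construction satisfies it. Off the total diagonal, the arguments split into a later and an earlier group, $F=F_++F_-$. By (T3), $\mathcal R_F(G)$ equals $\mathcal R_{F_-}(G)$ if $G$ is in the earlier group, and $\mathcal S(F_-)^{-1}\star\mathcal R_{F_+}(G)\star\mathcal S(F_-)$ if it is in the later one. Conjugation with $\mathcal S(\lambda F_-)$ is generated by $\frac{\mathrm i}\hbar[\,\cdot\,,\mathcal R_{\lambda F_-}(F_-)]_\star$, so by induction on the number of factors no negative power occurs. The extension to the diagonal is made separately for each power of $\hbar$ and creates none.

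We need one lemma. Its covering argument is the one familiar from the construction of time-ordered products [13], and its last step is the polynomial case of the characterisation of local functionals in [17].

**Lemma 1.** *Let $N\colon\mathcal F^{\otimes n}\to\overline{\mathfrak A}_0$ be graded symmetric and multilinear. Suppose that $N(F_1\otimes\dots\otimes F_n)$ has smooth coefficients and support in $\bigcup_i\operatorname{supp}F_i$, and that*
$$
N\big((F+G)^{\otimes n}\big)=N(F^{\otimes n})+N(G^{\otimes n})\qquad\text{for }F\succ G. \tag{1}
$$
*Then $N(F_1\otimes\dots\otimes F_n)$ lies in $\mathcal F$ and is supported in $K=\bigcap_i\operatorname{supp}F_i$. For $n\ge2$, it vanishes if $K$ is empty.*

*Proof.* By polarisation, (1) says that $N$ vanishes if its arguments fall into two non-empty groups, one later than the other. A constant argument therefore gives zero for $n\ge2$. For $n=1$ it gives an element with empty support, that is, a constant. We may thus assume $F_i(0)=0$, so that $F_i(\phi)=\int_0^1\langle\phi,F_i'(t\phi)\rangle\,\mathrm dt$. Inserting a partition of unity splits $F_i$ into finitely many local pieces with arbitrarily small supports inside $\operatorname{supp}F_i$.

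Fix a Riemannian metric and $\varepsilon>0$. Around each point $(x_1,\dots,x_n)$ of the compact set $\prod_i\operatorname{supp}F_i$, choose an open box $U_1\times\dots\times U_n$ as follows.

- If all $x_i$ equal one point $p$, then $p\in K$, and we let every $U_i$ be the $\varepsilon$-ball around $p$.
- Otherwise, let $p$ be maximal among the $x_i$ in the causal order, and put $I=\{i:x_i=p\}$. The causal relation is closed, so we can arrange $J^+(U_i)\cap J^-(U_j)=\emptyset$ for $i\in I$ and $j\notin I$.

If the pieces are small enough, the product of the supports of one piece of each $F_i$ always lies in a single box. Boxes of the second kind contribute zero. Those of the first kind contribute elements supported in an $\varepsilon$-ball around a point of $K$. Hence the sum vanishes if $K$ is empty, and letting $\varepsilon\to0$ shows that its kernels are supported on $\{(p,\dots,p):p\in K\}$.

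In a chart, a kernel supported on the diagonal is a finite sum
$$
a_k(\psi_1\otimes\dots\otimes\psi_k)=\sum_\alpha c_\alpha\big(\psi_1\,\partial^{\alpha_2}\psi_2\cdots\partial^{\alpha_k}\psi_k\big)
$$
with distributions $c_\alpha$ [18, Thm. 2.3.5]. By assumption, $\sum_\alpha c_\alpha\,\partial^{\alpha_2}\psi_2\cdots\partial^{\alpha_k}\psi_k$ is smooth for all smooth $\psi_i$. Taking monomials of increasing degree for the $\psi_i$ shows that each $c_\alpha$ is smooth, so the functional is local. ∎

## 3. Anomalous Ward identities

A graded derivation $D$ of $\overline{\mathfrak A}_0$ is *covariant* if $\alpha_\psi D=\tilde D\alpha_\psi$. It is *local* if $\operatorname{supp}DA\subset\operatorname{supp}A$, and if its values on time-ordered products have smooth coefficients.

The last clause only spells out what is implicit in [4], where elements supported on the diagonal are taken to be Wick polynomials with smooth coefficient functions. If that is accepted as part of the framework, the clause and the last paragraph of the proof of Lemma 1 can be dropped. In either case no generality is lost, because by (T4) the clause follows from the identity (2) itself.

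**Theorem 1.** *For every local and covariant graded derivation $D$, there are multilinear maps $\mathcal D_n,\mathcal A_n\colon\mathcal F^{\otimes n}\to\mathcal F$, $n\ge1$, whose generating functionals $\mathcal D(\mathrm e_\otimes^F)=\sum_n\mathcal D_n(F^{\otimes n})/n!$ and $\mathcal A(\mathrm e_\otimes^F)=\sum_n\mathcal A_n(F^{\otimes n})/n!$ satisfy*
$$
D\,\mathcal T\big[\mathrm e_\otimes^{\mathrm iF/\hbar}\big]=\frac{\mathrm i}\hbar\,\mathcal T\Big[\big(\mathcal D(\mathrm e_\otimes^F)+\mathcal A(\mathrm e_\otimes^F)\big)\otimes\mathrm e_\otimes^{\mathrm iF/\hbar}\Big]. \tag{2}
$$
*They have the following properties, of which 1–5 hold for $\mathcal A_n$ as well.*

1. **Locality and covariance:** *$\psi_*\mathcal D_n(F^{\otimes n})=\tilde{\mathcal D}_n\big((\psi_*F)^{\otimes n}\big)$.*
2. **Graded symmetry:** *$\mathcal D_n$ is graded symmetric in its arguments.*
3. **Neutral element:** *$\mathcal D_n(F^{\otimes(n-1)}\otimes1)=0$.*
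4. **Quantum numbers:** *If $D$ shifts a quantum number by $d$, then on homogeneous arguments $\mathcal D_n$ has the sum of their quantum numbers plus $d$.*
5. **Support on the total diagonal:** *$\mathcal D_n(F_1\otimes\dots\otimes F_n)$ is supported in $\bigcap_i\operatorname{supp}F_i$, and vanishes if this set is empty.*
6. **Order in $\hbar$:** *For $\hbar$-independent arguments, $\mathcal D_n$ is independent of $\hbar$ and $\mathcal A_n=\mathcal O(\hbar)$.*

*The maps are uniquely determined by (2) and properties 2 and 6.*

*Remark.* In [4], property 3 is printed with $\mathcal D_{n-1}(F^{\otimes(n-1)})$ on the right-hand side. This must be corrected as above. Adding a constant $c$ to $F$ multiplies $\mathcal S(F)$ by $\mathrm e^{\mathrm ic/\hbar}$, so by uniqueness it leaves $\mathcal D+\mathcal A$ unchanged.

*Proof.* Introduce the logarithmic derivative
$$
Y(F)=\frac\hbar{\mathrm i}\,\mathcal S(F)^{-1}\star D\mathcal S(F).
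$$
With $Z(F)=\mathcal D(\mathrm e_\otimes^F)+\mathcal A(\mathrm e_\otimes^F)$, the identity (2) reads
$$
Y(F)=\mathcal R_F\big(Z(F)\big). \tag{3}
$$
Since $\mathcal R_F=\mathcal T_1+\mathcal O(F)$ is injective, there is at most one solution $Z$.

We have $D\mathcal S=\frac{\mathrm i}\hbar\mathcal S\star Y$ and $\delta_G\mathcal S=\frac{\mathrm i}\hbar\mathcal S\star\mathcal R_F(G)$. The equality $\delta_GD\mathcal S=D\delta_G\mathcal S$ therefore becomes the zero-curvature equation
$$
\delta_GY(F)=D\mathcal R_F(G)+\frac{\mathrm i}\hbar\big[Y(F),\mathcal R_F(G)\big]_\star . \tag{4}
$$
For $G=F$, the left-hand side multiplies the order $n$ of $Y$ by $n$, while the right-hand side involves only lower orders of $Y$. Commutators are $\mathcal O(\hbar)$ and $Y(0)=0$, so by (T5) $Y$ contains no negative powers of $\hbar$.

We now solve (3) order by order. Suppose that $Z(F)=\sum_{0<k<n}Z_k(F^{\otimes k})/k!$ solves it below order $n$, where the graded symmetric maps $Z_k\colon\mathcal F^{\otimes k}\to\mathcal F$ have property 5 and no negative powers of $\hbar$. For $n=1$, this holds with $Z=0$. The remainder
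$$
E(F)=\frac\hbar{\mathrm i}D\mathcal S(F)-\mathcal T\big[Z(F)\otimes\mathrm e_\otimes^{\mathrm iF/\hbar}\big]=\mathcal S(F)\star\big[Y(F)-\mathcal R_F(Z(F))\big] \tag{5}
$$
then starts with a term $N(F^{\otimes n})/n!$. The first expression in (5), the locality of $D$ and (T4) show that $N$ has the support and smoothness required in Lemma 1. The second shows that $N$ is the leading term of $Y-\mathcal R_F(Z)$, and so has no negative powers of $\hbar$.

Let $F\succ G$. Property 5 gives $Z(F+G)=Z(F)+Z(G)$ and $F+\tau Z(F)\succ G+\tau Z(G)$. Differentiate (T3) for this pair at $\tau=0$, and subtract the result from $D$ applied to (T3). This yields
$$
E(F+G)=E(F)\star\mathcal S(G)+\mathcal S(F)\star E(G), \tag{6}
$$
whose order $n$ is (1). By Lemma 1, $Z_n=\mathcal T_1^{-1}N$ takes values in $\mathcal F$ and has property 5. (For $n=1$, it annihilates constants because $D1=0$.) Adding $Z_n(F^{\otimes n})/n!$ to $Z$ cancels the order $n$ of (5), which completes the induction.

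Property 2 holds by construction, and property 3 is a special case of property 5. Property 4 passes from the $Z_k$ with $k<n$ to $Z_n$ through (5) and (T2). For property 1, apply $\alpha_\psi$ to (3) and use the injectivity of $\tilde{\mathcal R}_{\psi_*F}$. Finally, for $\hbar$-independent arguments let $\mathcal D_n$ be the value of $Z_n$ at $\hbar=0$, extend it linearly, and put $\mathcal A_n=Z_n-\mathcal D_n$. This gives property 6 and preserves the others. ∎

The same equation (4) determines the classical part. Let $D_{\rm cl}$ denote $D$ at $\hbar=0$, and suppose that it is a vector field:
$$
(D_{\rm cl}A)(\phi)=\langle X(\phi),A'(\phi)\rangle , \tag{7}
$$
with $X$ polynomial in $\phi$. This covers both cases treated in [4], namely $D_{\rm cl}=\{Q,\cdot\}$ and the antibracket $D_{\rm cl}=(Q,\cdot)$ of Section 4.

**Theorem 2.** *Let $D$ be as in Theorem 1 and satisfy (7). For $\hbar$-independent $F$ and any configuration $\varphi$, put $j=F'(\varphi)$. Then*
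$$
\mathcal D(\mathrm e_\otimes^F)(\varphi)=\int_0^1\big\langle X(\phi_t),j\big\rangle\,\mathrm dt,\qquad \phi_t=\varphi+G^{\rm adv}j+t\,\Delta j. \tag{8}
$$
*In particular:*

1. *$\mathcal D_1(F)=D_{\rm cl}F$.*
2. *With $u=(G^{\rm ret}+G^{\rm adv})j$ and $R_1^{\rm cl}(F;G)=-\langle G^{\rm ret}F',G'\rangle$,*
$$
\mathcal D_2(F\otimes F)=\langle\partial_uX,j\rangle=D_{\rm cl}R_1^{\rm cl}(F;F)-R_1^{\rm cl}(F;D_{\rm cl}F)-R_1^{\rm cl}(D_{\rm cl}F;F). \tag{9}
$$
3. *If $X$ has degree at most $m$, then $\mathcal D_k=0$ for $k>m+1$.*
4. *If $D=(\mathrm i\hbar)^{-1}[Q,\cdot\,]_\star$ is inner and $Q_{\rm cl}=Q|_{\hbar=0}$, then*
$$
\mathcal D(\mathrm e_\otimes^F)(\varphi)=Q_{\rm cl}(\varphi+G^{\rm ret}j)-Q_{\rm cl}(\varphi+G^{\rm adv}j). \tag{10}
$$

*Remark.* The two arguments in (10) are the incoming and outgoing free fields of the interacting configuration $\varphi$. If $D_{\rm cl}=\{Q,\cdot\}$, then $\partial_uX$ is the vector field of $\partial_uQ$ at fixed $u$, and (9) reads
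$$
\mathcal D_2(F\otimes F)=\iint\frac{\delta_{\rm R}F}{\delta\phi_K(x)}\big[G^{\rm ret}_{KL}+G^{\rm adv}_{KL}\big](x,y)\Big\{\frac{\delta_{\rm L}Q}{\delta\phi_L(y)},F\Big\}\,\mathrm dx\,\mathrm dy .
$$
The same holds for the antibracket. For quadratic $Q$ we have $m=1$, so all $\mathcal D_k$ with $k\ge3$ vanish. These are the assertions of [4, Thms. 4 and 5].

*Proof.* Let $y(F)$ be $Y(F)$ at $\hbar=0$. By (T5), equations (3) and (4) become
$$
y(F)=\mathcal D(\mathrm e_\otimes^F)\circ r_F,\qquad 
\delta_Gy(F)=\big\langle X,(G\circ r_F)'\big\rangle-\big\langle\Delta(G\circ r_F)',y(F)'\big\rangle . \tag{11}
$$
Fix $\varphi$ and $j$, and let $\Lambda(\phi)=\langle\phi,j\rangle$. Since $j$ is of first order in $F$, everything below is well defined as a formal power series. We integrate (11) first from $0$ to $\Lambda$, and then from $\Lambda$ to $F$.

On the first segment, $r_{t\Lambda}$ is a translation, so $(\Lambda\circ r_{t\Lambda})'=j$. Because $\mathrm d\phi_t/\mathrm dt=\Delta j$, equation (11) gives
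$$
\frac{\mathrm d}{\mathrm dt}\big[y(t\Lambda)(\phi_t)\big]=\langle X(\phi_t),j\rangle .
$$
Hence $y(\Lambda)(\phi_1)$ is the right-hand side of (8).

On the second segment, put $G=F-\Lambda$ and $F_t=\Lambda+tG$. Then $G'(\varphi)=0$ and $F_t'(\varphi)=j$. Since $\phi_1=\varphi+G^{\rm ret}j$, we have $r_{F_t}(\phi_1)=\varphi$ for all $t$, and the chain rule gives $(G\circ r_{F_t})'(\phi_1)=0$. By (11), $y(F_t)(\phi_1)$ does not depend on $t$. Thus $y(\Lambda)(\phi_1)=y(F)(\phi_1)=\mathcal D(\mathrm e_\otimes^F)(\varphi)$, which proves (8).

Statements 1 and 3 and the first equality in (9) are the Taylor expansion of (8). For the second equality, the first term on the right is $-\partial_u\partial_XF$, with $u$ and $X$ held fixed. The other two add up to $\partial_u\langle X,F'\rangle=\langle\partial_uX,j\rangle+\partial_u\partial_XF$. For an inner derivation, the integrand of (8) is $\{Q_{\rm cl},\Lambda\}(\phi_t)=\frac{\mathrm d}{\mathrm dt}Q_{\rm cl}(\phi_t)$, which gives (10). ∎

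## 4. Quantum gauge theories

In the BV–BRST formalism, $\phi$ consists of the dynamical fields $\Phi_K$, including ghosts and auxiliary fields, and their antifields $\Phi_K^\ddagger$ of opposite parity. The antibracket is
$$
(F,G)=\int\Big(\frac{\delta_{\rm R}F}{\delta\Phi_K}\frac{\delta_{\rm L}G}{\delta\Phi_K^\ddagger}-\frac{\delta_{\rm R}F}{\delta\Phi_K^\ddagger}\frac{\delta_{\rm L}G}{\delta\Phi_K}\Big)\,\mathrm dx .
$$
The gauge-fixed action $S=S_0+S_{\rm int}$ has ghost number zero and satisfies $(S,S)=0$, and $\mathsf s=(S,\cdot)$ is the BRST differential. We make no assumption on how $S_{\rm int}$ depends on the antifields, so the gauge algebra may be open.

The quadratic part splits by antifield number as $S_0=S_0^{(0)}+S_0^{(1)}+S_0^{(2)}$, with $S_0^{(0)}=\frac12\langle\Phi,P\Phi\rangle$. As in [2, 4], the two-point function is taken to be invariant under $\mathsf s_0=(S_0,\cdot)$. This linear vector field then defines a local and covariant derivation $\hat{\mathsf s}_0$ of $\overline{\mathfrak A}_0$ with $\hat{\mathsf s}_0^2=0$. Each of its three parts defines a derivation too.

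**Theorem 3.** *The Koszul–Tate part $(S_0^{(0)},\cdot)$ has $\mathcal D_2(F\otimes F)=(F,F)$, and the other two parts have $\mathcal D_2=0$. For $D=\hat{\mathsf s}_0$, the insertion in (2) is therefore*
$$
Z(F)=\mathsf s_0F+\tfrac12(F,F)+\mathcal A(\mathrm e_\otimes^F). \tag{12}
$$

*Proof.* Here $X$ is linear, so $\mathcal D_k=0$ for $k\ge3$ and $\mathcal D_2(F\otimes F)=\langle X(u),j\rangle$. The configuration $u$ has no antifield components, so $S_0^{(2)}$ does not contribute.

The part $S_0^{(0)}$ gives $X(u)$ the antifield components $(-1)^{\epsilon_K}(Pu)_K=2\,\delta_{\rm R}F/\delta\Phi_K$, where $\epsilon_K$ is the parity of $\Phi_K$. Their pairing with $j$ is $(F,F)$.

The part $S_0^{(1)}$ gives the field components $\rho u$, where the differential operator $\rho$ is defined by $(S_0^{(1)},\Phi)=\rho\Phi$. The master equation contains $(S_0^{(1)},S_0^{(0)})=0$, which after polarisation says
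$$
\langle\rho\psi,P\chi\rangle+\langle\rho\chi,P\psi\rangle=0
$$
whenever $\operatorname{supp}\psi\cap\operatorname{supp}\chi$ is compact. Taking $\psi=G^{\rm ret}j$ and $\chi=G^{\rm adv}j$ gives $\langle\rho u,j\rangle=0$. ∎

Now let $L$ be the interaction $S_{\rm int}$ with a cutoff function that equals $1$ on an open set $V$, and let $\mathcal F_V$ be the local functionals supported in $V$. For even $F\in\mathcal F_V$, define the quantum brackets by
$$
\sum_{k\ge1}\frac1{k!}[F^k]_\hbar=Z_L(F)\equiv Z(L+F)-Z(L)=\mathsf sF+\tfrac12(F,F)+\mathcal A(\mathrm e_\otimes^{L+F})-\mathcal A(\mathrm e_\otimes^L).
$$
They extend to graded symmetric maps by the rule $[\theta G,F^k]_\hbar=-\theta[G,F^k]_\hbar$, and are then the brackets of [4]. By properties 4 and 5, they have ghost number $1$ and take values in $\mathcal F_V$.

**Theorem 4.** *If $\mathcal A(\mathrm e_\otimes^L)=0$, the quantum brackets make $\mathcal F_V$ an $L_\infty$ algebra:*
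$$
\sum_{\ell=1}^n\binom n\ell\big[[F^\ell]_\hbar,F^{n-\ell}\big]_\hbar=0\qquad(n\ge1). \tag{13}
$$

*Remark.* The cases $n=1,2,3$ say that $\mathsf q=[\,\cdot\,]_\hbar$ is nilpotent, that the binary bracket descends to the cohomology of $\mathsf q$, and that it obeys the graded Jacobi identity there. The proof does not need an interacting BRST charge or differential.

*Proof.* With an odd parameter $\theta$, the Ward identity reads $(1+\theta\hat{\mathsf s}_0)\mathcal S(F)=\mathcal S(F+\theta Z(F))$. Apply $1+\theta'\hat{\mathsf s}_0$, with a second odd parameter $\theta'$. Since $\hat{\mathsf s}_0^2=0$, we get
$$
\mathcal S\big(F+(\theta+\theta')Z(F)\big)=\mathcal S\big(F+\theta Z(F)+\theta'Z(F+\theta Z(F))\big).
$$
The map $\mathcal S$ is injective on formal series because $\mathcal T_1$ is. This gives the consistency condition
$$
Z\big(F+\theta Z(F)\big)=Z(F). \tag{14}
$$
By hypothesis and the master equation, $Z(L)=\mathsf s_0L+\frac12(L,L)$ is supported outside $V$. For $F\in\mathcal F_V$, the functionals $B=\theta Z(L)$ and $C=F+\theta Z_L(F)$ thus have disjoint supports. By property 5, no term of $Z(L+B+C)$ contains both, and so
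$$
Z_L(C)=Z(L+B+C)-Z(L+B)=Z(L+F)-Z(L)=Z_L(F).
$$
The middle equality is (14) at $L+F$ and at $L$. The coefficient of $\theta$ at order $n$ in $F$ is (13). ∎

## 5. Summary and Outlook

The anomalous Ward identity states that the logarithmic derivative of the S-matrix along a derivation is an interacting local field. Its locality comes from the linearised factorisation property (6), and its order in $\hbar$ from the zero-curvature equation (4). The classical limit of that equation shows that the classical part at a configuration depends on the interaction only through its first derivative there. It can therefore be computed with a linear interaction, for any polynomial vector field.

We have not revisited the remaining results of [4], which concern perturbative agreement, anomalies of antifields, the interacting BRST differential and contact terms for observables. It would be interesting to see whether the next order in $\hbar$ of (4) gives a comparably simple description of the one-loop anomaly.

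## References

1. F. Brennecke, M. Dütsch, *Removal of violations of the Master Ward Identity in perturbative QFT*, Rev. Math. Phys. **20** (2008) 119, arXiv:0705.3160.
2. S. Hollands, *Renormalized quantum Yang–Mills fields in curved spacetime*, Rev. Math. Phys. **20** (2008) 1033, arXiv:0705.3340.
3. K. Fredenhagen, K. Rejzner, *Batalin–Vilkovisky formalism in perturbative algebraic quantum field theory*, Commun. Math. Phys. **317** (2013) 697, arXiv:1110.5232.
4. M. B. Fröb, *Anomalies in time-ordered products and applications to the BV–BRST formulation of quantum gauge theories*, Commun. Math. Phys. **372** (2019) 281, arXiv:1803.10235.
5. R. Brunetti, M. Dütsch, K. Fredenhagen, K. Rejzner, *Unitary, anomalous Master Ward Identity and its connections to the Wess–Zumino condition, BV formalism and $L_\infty$-algebras*, arXiv:2210.05908.
6. K. Rejzner, M. Schiavina, *Perturbative algebraic quantum field theory with smoothened boundary*, arXiv:2607.13765.
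7. G. Popineau, R. Stora, *A pedagogical remark on the main theorem of perturbative renormalization theory*, Nucl. Phys. B **912** (2016) 70.
8. M. Dütsch, K. Fredenhagen, *Causal perturbation theory in terms of retarded products, and a proof of the Action Ward Identity*, Rev. Math. Phys. **16** (2004) 1291, arXiv:hep-th/0403213.
9. R. Brunetti, M. Dütsch, K. Fredenhagen, *Perturbative algebraic quantum field theory and the renormalization groups*, Adv. Theor. Math. Phys. **13** (2009) 1541, arXiv:0901.2038.
10. M. Dütsch, K. Fredenhagen, *The Master Ward Identity and generalized Schwinger–Dyson equation in classical field theory*, Commun. Math. Phys. **243** (2003) 275, arXiv:hep-th/0211242.
11. M. Alexandrov, M. Kontsevich, A. Schwarz, O. Zaboronsky, *The geometry of the master equation and topological quantum field theory*, Int. J. Mod. Phys. A **12** (1997) 1405.
12. S. Hollands, R. M. Wald, *Local Wick polynomials and time ordered products of quantum fields in curved spacetime*, Commun. Math. Phys. **223** (2001) 289.
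13. R. Brunetti, K. Fredenhagen, *Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds*, Commun. Math. Phys. **208** (2000) 623.
14. S. Hollands, R. M. Wald, *Existence of local covariant time ordered products of quantum fields in curved spacetime*, Commun. Math. Phys. **231** (2002) 309.
15. M. Dütsch, K. Fredenhagen, *Algebraic quantum field theory, perturbation theory, and the loop expansion*, Commun. Math. Phys. **219** (2001) 5, arXiv:hep-th/0001129.
16. E. Hawkins, K. Rejzner, *The star product in interacting quantum field theory*, arXiv:1612.09157.
17. C. Brouder, N. V. Dang, C. Laurent-Gengoux, K. Rejzner, *Properties of field functionals and characterization of local functionals*, J. Math. Phys. **59** (2018) 023508, arXiv:1705.01937.
18. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.
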